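\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A Short Proof of Stagnation-point Blowup in 2d Boussinesq]
{A Short Proof of Blowup for Stagnation-point Form Solutions of the Inviscid 2d Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On the strip $[0,1]\times\mathbb{R}^+$, the inviscid 2d Boussinesq equations have solutions with velocity $(f,-yf_x)$ and temperature $y\rho$, where $f$ and $\rho$ depend on $(t,x)$. Sarria and Wu showed that, under Dirichlet conditions, such a solution blows up in finite time if $\rho(0,\cdot)\geq0$ and $f_x(0,\cdot)$ is maximal only at boundary points with nonzero vorticity. They also showed that global solutions occur when the vorticity condition fails. We give a short, self-contained proof of their theorem. One identity bounds the Jacobian of each trajectory in $L^2$ of time. Because the Jacobian has spatial mean one, the Cauchy--Schwarz inequality then bounds the lifespan. No solution formula, change of time variable or asymptotic estimate is needed. The global solutions are verified by substitution.
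\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the system
\begin{equation}
\label{reduced}
\begin{cases}
f_{xt}+ff_{xx}-f_x^{2}+\rho=I(t),\\
\rho_t+f\rho_x=\rho f_x,\\
I(t)=\int_0^1\rho\,dx-2\int_0^1f_x^2\,dx,\\
f(0,x)=f_0(x),\quad\rho(0,x)=\rho_0(x),
\end{cases}
\end{equation}
for $x\in[0,1]$ and $t\geq0$. We supplement it with the Dirichlet conditions
\begin{equation}
\label{dbc}
f(t,0)=f(t,1)=0,\qquad \rho(t,0)=\rho(t,1)=0,
\end{equation}
or with the periodic, mean-zero conditions
\begin{equation}
\label{pbc}
f(t,\cdot)\text{ and }\rho(t,\cdot)\text{ are $1$-periodic},\qquad \int_0^1f(t,x)\,dx=0.
\end{equation}
Data and solutions are smooth: up to the boundary in the first case, and on $\mathbb{R}/\mathbb{Z}$ in the second.

One arrives at \eqref{reduced} from the inviscid Boussinesq equations
\[
u_t+(u\cdot\nabla)u=-\nabla p+\theta e_2,\qquad \nabla\cdot u=0,\qquad \theta_t+u\cdot\nabla\theta=0
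\]
by taking $u=(f,-yf_x)$ and $\theta=y\rho$ on $[0,1]\times\mathbb{R}^+$. These flows have infinite energy. Their vorticity is $-yf_{xx}$, so we also call $f_{xx}$ the vorticity. For periodic flows with periodic pressure the mean of $f$ is conserved, which explains the normalization in \eqref{pbc}.

For $\rho\equiv0$, \eqref{reduced} is the inviscid Proudman--Johnson equation. Childress, Ierley, Spiegel and Young \cite{CISY} found singular solutions of it in closed form. Sarria and Saxton \cite{SS} and Sarria \cite{Sarria} derived blowup and global existence criteria from a Lagrangian solution formula, analogous to one of Constantin \cite{Constantin} for the 3d Euler equations; see also Kogelbauer \cite{Kogelbauer}. The fine structure of the boundary singularity is described, for open sets of data, in \cite{CIL} and \cite{CIQ}.

The coupled system was treated by Sarria and Wu \cite{SW}. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.2]{SW}, which we state with the lifespan bound that our argument produces.

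\begin{theorem}[Sarria--Wu]
\label{main}
Write $M_0=\max_{[0,1]}f_0'$.
\begin{enumerate}
\item[(i)] Let $f_0$ and $\rho_0\geq0$ be smooth and satisfy \eqref{dbc}. Suppose that every point $x^*$ with $f_0'(x^*)=M_0$ belongs to $\{0,1\}$ and has $f_0''(x^*)\neq0$. Then the maximal existence time $t^*$ for \eqref{reduced}--\eqref{dbc} obeys
\begin{equation}
\label{lifespan}
0<t^*\leq\left(\int_0^1\frac{dx}{\sqrt{M_0-f_0'(x)}}\right)^2<+\infty,
\end{equation}
and at every such $x^*$,
\[
\lim_{t\nearrow t^*}\int_0^tf_x(s,x^*)\,ds=+\infty,\qquad\lim_{t\nearrow t^*}|f_{xx}(t,x^*)|=+\infty.
\]
\item[(ii)] For each of \eqref{dbc} and \eqref{pbc} there are smooth $f_0$ and $\rho_0\geq0$, neither identically zero, such that $f_0''$ vanishes at the finitely many maximum points of $f_0'$ and the solution of \eqref{reduced} exists for all $t\geq0$. These points can be placed on the boundary only, in the interior only, or in both.
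\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{SW}, which was adapted to damped 3d flows in \cite{CS}. It solves a linear second-order equation for the reciprocal of the Jacobian by reduction of order and variation of parameters. This gives an implicit formula in an auxiliary time variable. One then controls the implicit terms, finds the logarithmic asymptotics of a singular integral, and converts back to physical time.

We keep the Lagrangian variables of \cite{SW} and its use of the mean of the Jacobian, but we do not solve for the Jacobian. Instead we divide it by its value at $x^*$. The quotient decreases in time, and its positivity yields the estimate \eqref{key}. One application of the Cauchy--Schwarz inequality then gives \eqref{lifespan}. This step is the contribution of the note. No result of \cite{SW} is assumed, and the only outside input is the basic theory of ordinary differential equations.

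In \S\ref{sec:local} we construct the maximal smooth solution. Part (i) of Theorem \ref{main} is proved in \S\ref{sec:blowup} and part (ii) in \S\ref{sec:global}. Some closing comments form \S\ref{sec:conclusions}.

\section{Local Existence and a Continuation Criterion}
\label{sec:local}

We use the classical particle-trajectory method (see \cite[Chapter 4]{MB}). Given a solution of \eqref{reduced}--\eqref{dbc}, let $\gamma$ be its flow, so that $\gamma_t=f(t,\gamma)$ and $\gamma(0,x)=x$. Set
\[
J(t,x)=\gamma_x(t,x),\qquad U(t,x)=f_x(t,\gamma(t,x)).
\]
Then $J_t=UJ$, and $\rho(t,\gamma)$ satisfies the same linear equation. Moreover $\gamma(t,\cdot)$ is a diffeomorphism of $[0,1]$ that fixes both endpoints. Hence
\begin{equation}
\label{recover}
\gamma(t,x)=\int_0^xJ(t,z)\,dz,\qquad f(t,\gamma)=\gamma_t,\qquad\rho(t,\gamma)=\rho_0J,
\end{equation}
and
\begin{equation}
\label{mean}
J>0,\qquad\int_0^1J\,dx=1,\qquad\int_0^1UJ\,dx=0.
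\end{equation}
In these variables \eqref{reduced} becomes
\begin{equation}
\label{ode}
J_t=UJ,\qquad U_t=U^2-\rho_0J+I,\qquad I=\int_0^1\left(\rho_0J^2-2U^2J\right)dx,
\end{equation}
with $J(0,\cdot)=1$ and $U(0,\cdot)=f_0'$.

\begin{theorem}
\label{local}
Let $f_0$ and $\rho_0$ be smooth and satisfy \eqref{dbc}. There are $t^*\in(0,+\infty]$ and a smooth solution of \eqref{reduced}--\eqref{dbc} on $[0,t^*)$ of which every smooth solution is a restriction. If $t^*<+\infty$, then $(J,U)$ is unbounded on $[0,t^*)\times[0,1]$.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{ode} is a continuous polynomial map of the Banach space $C([0,1])^2$ into itself, so it is smooth, and Lipschitz on bounded sets. By Picard's theorem, \eqref{ode} has a unique maximal solution on some interval $[0,t^*)$, and this solution is unbounded if $t^*<+\infty$. The function $I(t)$ is smooth. Regarding it as given, we may view \eqref{ode} as a planar system whose coefficients and initial values depend smoothly on the parameter $x$. Thus $J$ and $U$ are smooth in $(t,x)$.

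Clearly $J=\exp\int_0^tU\,ds>0$. The function $m(t)=\int_0^1J\,dx-1$ satisfies
\[
m'=\int_0^1UJ\,dx,\qquad m''=\int_0^1\left(2U^2J-\rho_0J^2+IJ\right)dx=Im.
\]
Since $m(0)=0$ and $m'(0)=\int_0^1f_0'\,dx=0$, we have $m\equiv0$, and \eqref{mean} holds.

Consequently \eqref{recover} defines diffeomorphisms $\gamma(t,\cdot)$ of $[0,1]$ fixing the endpoints, and smooth functions $f,\rho$ that satisfy \eqref{dbc} and the initial conditions. Differentiating $f(t,\gamma)=\gamma_t$ in $x$ gives $f_x(t,\gamma)=U$. The chain rule and a change of variables in $I$ now turn \eqref{ode} into \eqref{reduced}. Finally, any smooth solution gives rise to a solution of \eqref{ode} and is recovered from it by \eqref{recover}, so it is a restriction of the one just constructed.
\end{proof}

\begin{remark}
\label{periodic}
Solutions satisfying \eqref{pbc} are unique as well. In that case $\gamma(t,x+1)=\gamma(t,x)+1$, so \eqref{mean} and \eqref{ode} still hold and the data determine $J$. The first formula in \eqref{recover} acquires the additive term $\gamma(t,0)$. This term vanishes at $t=0$, and its derivative is determined by $\int_0^1\gamma_tJ\,dx=\int_0^1f\,dx=0$.
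\end{remark}

\section{Blowup}
\label{sec:blowup}

Throughout this section $(f,\rho)$ is the solution from Theorem \ref{local}, and $x^*\in\{0,1\}$ is a point with $f_0'(x^*)=M_0$. Put $w=M_0-f_0'\geq0$ and
\[
M(t)=U(t,x^*)=f_x(t,x^*),\qquad K(t)=J(t,x^*)=\exp\int_0^tM(s)\,ds,\qquad\tau(t)=\int_0^t\frac{ds}{K(s)}.
\]
Comparing an arbitrary trajectory with the one resting at $x^*$ removes the nonlocal term. The resulting identity is the Wronskian relation for the equation $(1/J)_{tt}+I/J=\rho_0$ used in \cite{SW}, but it is quicker to check directly.

\begin{lemma}
\label{lem:identity}
On $[0,t^*)\times[0,1]$,
\begin{equation}
\label{identity}
M-U=KJ\,(w+\tau\rho_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_0(x^*)=0$, \eqref{ode} gives
\[
(M-U)_t=(M+U)(M-U)+\rho_0J,\qquad(KJ)_t=(M+U)KJ.
\]
So $(M-U)/(KJ)$ has time derivative $\rho_0/K$, and its initial value is $w$.
\end{proof}

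\begin{theorem}
\label{blowup}
Under the hypotheses of Theorem \ref{main}(i), the bound \eqref{lifespan} holds and $K(t)\to+\infty$ as $t\nearrow t^*$.
\end{theorem}

\begin{proof}
By \eqref{identity} and $\rho_0\geq0$,
\[
\left(\frac JK\right)_t=-(M-U)\frac JK\leq-wJ^2.
\]
Integration in time yields
\begin{equation}
\label{key}
\frac{J(t,x)}{K(t)}+w(x)\int_0^tJ(s,x)^2\,ds\leq1.
\end{equation}
For $t<t^*$ we combine \eqref{mean}, the Cauchy--Schwarz inequality in $s$, and \eqref{key}:
\[
t=\int_0^1\!\!\int_0^tJ\,ds\,dx\leq\sqrt t\int_0^1\left(\int_0^tJ^2\,ds\right)^{1/2}dx\leq\sqrt t\int_0^1\frac{dx}{\sqrt{w(x)}}.
\]
By hypothesis $w$ has at most two zeros and they are simple, so the last integral is finite. This proves \eqref{lifespan}.

Next, multiply \eqref{identity} by $J$ and integrate in $x$. By \eqref{mean},
\begin{equation}
\label{M}
M=K\int_0^1(w+\tau\rho_0)J^2\,dx\geq0.
\end{equation}
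Hence $K$ is nondecreasing, $K\geq1$ and $\tau\leq t^*$. Suppose that $K$ is bounded on $[0,t^*)$. Then $J$ is bounded, since $0<J\leq K$ by \eqref{key}. It follows that $M$ is bounded by \eqref{M}, and then that $U$ is bounded by \eqref{identity}. As $t^*<+\infty$, this contradicts Theorem \ref{local}. Therefore $K(t)\to+\infty$.
\end{proof}

\begin{remark}
The proof in \cite{SW} gives the estimate
\[
t^*\leq\int_0^{1/M_0}\left(\int_0^1\frac{dx}{1-\mu f_0'(x)}\right)^2d\mu.
\]
By Minkowski's inequality this is at least as sharp as \eqref{lifespan}, so we claim no quantitative gain. For $f_0=x(1-x)$ the two bounds are $\pi^2/6$ and $2$, respectively.
\end{remark}

The same identity controls the vorticity.

\begin{corollary}
\label{vorticity}
Under the hypotheses of Theorem \ref{main}(i), as $t\nearrow t^*$ we have $f_{xx}(t,x^*)\to-\infty$ if $x^*=0$, and $f_{xx}(t,x^*)\to+\infty$ if $x^*=1$.
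\end{corollary}

\begin{proof}
Differentiate \eqref{identity} in $x$ at $x^*$. At that point $w+\tau\rho_0=0$, $J=K$ and $U_x=Kf_{xx}(t,x^*)$. Thus
\begin{equation}
\label{fxx}
f_{xx}(t,x^*)=K(t)\left(f_0''(x^*)-\tau(t)\rho_0'(x^*)\right).
\end{equation}
Both $f_0'$ and $-\rho_0$ are maximal at $x^*$. If $x^*=0$, this gives $f_0''(0)<0$ and $\rho_0'(0)\geq0$, so $f_{xx}(t,0)\leq f_0''(0)K(t)\to-\infty$. If $x^*=1$, it gives $f_0''(1)>0$ and $\rho_0'(1)\leq0$, so $f_{xx}(t,1)\geq f_0''(1)K(t)\to+\infty$.
\end{proof}

Since $\int_0^tf_x(s,x^*)\,ds=\ln K(t)$, and $t^*$ does not depend on the choice of $x^*$, Theorem \ref{main}(i) is proved.

\section{An Explicit Family of Global Solutions}
\label{sec:global}

Sarria and Wu obtain their global solutions by integrating the Lagrangian equations, following \cite{CISY}. In Eulerian variables these solutions involve a single spatial frequency, and they can be checked directly. For an integer $n\geq1$ and $k=2\pi n$, let
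\begin{equation}
\label{family}
f(t,x)=\frac{A(t)}{k}\sin kx,\qquad\rho(t,x)=B(t)(1-\cos kx).
\end{equation}
Both \eqref{dbc} and \eqref{pbc} hold. We have $I=B-A^2$ and $ff_{xx}-f_x^2=-A^2$, and
\begin{align*}
f_{xt}+ff_{xx}-f_x^2+\rho-I&=(A'-B)\cos kx,\\
\rho_t+f\rho_x-\rho f_x&=(B'+AB)(1-\cos kx).
\end{align*}
For any $c>0$ and $t_0\in\mathbb{R}$, both right-hand sides vanish when
\[
A(t)=c\tanh\frac{c(t-t_0)}2,\qquad B(t)=\frac{c^2}2\sech^2\frac{c(t-t_0)}2.
\]
So \eqref{family} is a global smooth solution with $\rho_0\geq0$ and $\rho_0\not\equiv0$. By Theorem \ref{local} and Remark \ref{periodic}, it is the only solution with its initial data under either boundary condition.

Take $t_0\neq0$, so that $f_0'=A(0)\cos kx\not\equiv0$. If $t_0<0$, the maximum points of $f_0'$ are $j/n$ for $0\leq j\leq n$. They are just the two endpoints when $n=1$, and they also include interior points when $n\geq2$. If $t_0>0$, they are the interior points $(2j-1)/(2n)$ for $1\leq j\leq n$. In every case $f_0''=-kA(0)\sin kx$ vanishes at all of them. This proves Theorem \ref{main}(ii). \qed

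\medskip

The data $f_0'=-N_0\cos4\pi x$ and $\rho_0=\sin^22\pi x$ of \cite{SW} correspond to $n=2$, $c=\sqrt{1+N_0^2}$ and $c\tanh(ct_0/2)=N_0$.

\begin{remark}
Part (ii) is an existence statement, as in \cite{SW}, and it does not extend to all Dirichlet data with $\rho_0\geq0$ and $f_0''(x^*)=0$. Take $f_0=\sin2\pi x$ and $\rho_0=x(1-x)$, and fix $t_1\in(0,t^*)$. The derivations of \eqref{identity} and \eqref{fxx} did not use $f_0''(x^*)\neq0$. The first shows that $f_x(t_1,\cdot)$ is maximal exactly at $0$ and $1$, and the second shows that $f_{xx}(t_1,\cdot)$ is nonzero at both points. Also $\rho(t_1,\cdot)\geq0$ by \eqref{recover}. Part (i), applied from time $t_1$, shows that this solution blows up.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The blowup found by Sarria and Wu results from a conflict between two facts. By \eqref{key}, the Jacobian along the trajectory from $x$ has $L^2$ norm in time at most $(M_0-f_0'(x))^{-1/2}$, however long the solution lives. By \eqref{mean}, its spatial mean is always one. When the former bound is integrable in $x$, the two facts are compatible only on a bounded time interval.

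Each hypothesis has a visible role. The conditions $\rho_0\geq0$ and $\rho_0(x^*)=0$ give the temperature term a favorable sign. Nonzero vorticity at the maximum points makes $(M_0-f_0')^{-1/2}$ integrable. At a maximum with $f_0''=0$ integrability fails, and \S\ref{sec:global} shows that global existence and blowup are then both possible.

\end{document}
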